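# On the cost of adaptive stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stratified sampling for a Gaussian expectation in dimension $d$, when the directions, the strata and the allocation must all be learnt from evaluations of the integrand. The only assumption is a bound on the fourth moment. Fix the number $m$ of directions and the accuracy $\varepsilon$. We show that directions which are globally optimal up to $\varepsilon$, against all stratifications with $I$ intervals per direction, can be found in polynomial time with $O(d\log^3 I)+\operatorname{polylog} I$ evaluations. Order $d\log I$ evaluations are necessary, and a pilot run with points fixed in advance needs at least order $\sqrt I$. Consequently, an unbiased estimator with $M$ evaluations attains the variance of the best stratified estimator, up to $\varepsilon/M$, once $M$ exceeds a constant times $I^m+d\log^3 I$. For small $\varepsilon$, every method needs order $I^m+d$. The main tool is a scale-free form of gradient-based dimension reduction, in which the dimension of the reduced space does not depend on the regularity of the integrand.

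## 1 Introduction

Let $Y$ be a standard Gaussian vector of $\mathbb R^d$. We wish to compute $\mathrm E[\phi(Y)]$ for a function $\phi$ known only through its values. In the pricing of path-dependent options, $d$ is large and $\phi$ may be discontinuous. Stratified sampling cuts the range of each of $m$ linear forms of $Y$ into $I$ intervals and distributes $M$ draws among the resulting cells. Good directions can reduce the variance by orders of magnitude (Glasserman et al. 1999), but they depend on $\phi$.

Étoré, Fort, Jourdain and Moulines (2011) identified the variance achieved by given directions, under the best allocation, when $I\to\infty$ and $I^m/M\to0$. They proposed to minimize it by stochastic gradient descent during the simulation, and left the convergence of this local method aside. The underlying question is whether one can do as well as the best directions, boundaries and allocation without knowing any of them, and at what cost.

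We answer this question up to logarithmic factors, for fixed $m$ and fixed accuracy. The directions can be found at a cost linear in $d$ and polylogarithmic in $I$. This is far below the number of strata, so they are found without learning how $\phi$ varies along them. The condition $I^m/M\to0$ then needs only to be supplemented by $d\log^3I/M\to0$, uniformly over the integrands.

Existing guarantees for adaptive stratification mainly concern the allocation within given strata (Étoré and Jourdain 2010; Carpentier et al. 2015). Directions are usually obtained from approximations of the payoff (Jourdain et al. 2011) or from the covariance matrix of its gradient (Constantine et al. 2014). Hristache et al. (2001) and Fornasier et al. (2012) recover the directions of a smooth function that depends on exactly a few linear forms.

For arbitrary functions, the closest work is that of Diakonikolas et al. (2024); see also De et al. (2019, 2021). They compete with functions of $m$ linear forms whose gradient has $L^2$ norm at most $G$. Their dimension reduction uses $\operatorname{poly}(dG/\varepsilon)$ evaluations, and their complete algorithm takes time exponential in a power of $G/\varepsilon$. From independent samples, the recent algorithm of Tikhonov and Vasilyan (2026) for functions of $K$ halfspaces has a running time whose exponent in $d$ is of order $K^2$; here $K=m(I-1)$. In our search for the directions, both the number of evaluations and the time are polylogarithmic in $G$ or $I$.

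Several ingredients are borrowed. Estimating gradients of a Gaussian smoothing from evaluations is the method of De et al. and of Diakonikolas et al. Our logarithmic potential is an operator analogue of the one behind the estimator of Tyler (1987) and the radial isotropic position of Forster (2002), which Hardt and Moitra (2013) used for robust subspace recovery. Refining and pruning a list of frequency regions goes back to Goldreich and Levin (1989) and Kushilevitz and Mansour (1993).

Section 2 fixes the setting. Section 3 states the upper and lower bounds, and Section 4 describes the algorithm. Section 5 gives two applications. All proofs are in Section 6.

## 2 Stratification along directions

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$ of the standard Gaussian measure, and $|\cdot|$ for Euclidean and operator norms. For a subspace $V$, $P_V$ is the orthogonal projection and $\mathsf E_V$ is the conditional expectation given $P_VY$. The vectors $Z,Z'$ are independent standard Gaussian vectors, independent of $Y$. Throughout, $1\le m<d$, $I\ge3$, and

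**A1.** $\mathrm E[\phi^4(Y)]\le1$.

Consider a finite partition $\mathcal S=\{S_i\}$ of $\mathbb R^d$. Let $p_i=\mathrm P(Y\in S_i)$ and $\sigma_i^2=\operatorname{Var}[\phi(Y)\mid Y\in S_i]$. The stratified estimator with $M_i$ draws in $S_i$ has variance $\sum_ip_i^2\sigma_i^2/M_i$. By the Cauchy–Schwarz inequality, this is at least $\varsigma(\mathcal S)^2/M$, where $M=\sum_iM_i$ and
$$\varsigma(\mathcal S)=\varsigma(\mathcal S;\phi)=\sum_ip_i\sigma_i .$$
As a function of $\phi$, $\varsigma(\mathcal S;\phi)$ is a seminorm bounded by $\|\phi\|$.

Let $\mathfrak S_{m,I}$ be the set of partitions obtained by cutting the range of each of $m$ linear forms into at most $I$ intervals. The forms need not be orthogonal, and the boundaries are arbitrary. Our benchmark is
$$\varsigma^\star_{m,I}=\inf_{\mathcal S\in\mathfrak S_{m,I}}\varsigma(\mathcal S).$$

For an orthonormal $d\times m$ matrix $\mu$, let $\mathcal S_I(\mu)$ be the partition that cuts each coordinate of $\mu^TY$ into $I$ equiprobable intervals. The criterion of Étoré et al. (2011) is the square of
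$$\varsigma_\infty(\mu)=\mathrm E\Big[\operatorname{Var}[\phi(Y)\mid\mu^TY]^{1/2}\Big].$$
Jensen's inequality gives $\varsigma_\infty(\mu)\le\varsigma(\mathcal S_I(\mu))$. By martingale convergence, $\varsigma^\star_{m,I}$ decreases to $\inf_\mu\varsigma_\infty(\mu)$ as $I\to\infty$.

An algorithm may evaluate $\phi$ at random points that depend on the previous values. When we count operations, real arithmetic, elementary functions and draws from explicit laws in dimension one or two have unit cost. A spectral decomposition of order $n$ costs $O(n^3)$. The letter $c$ denotes positive absolute constants.

## 3 Non-asymptotic analysis of the cost of adaptation

**Theorem 1.** *For every $m$ and $\varepsilon\in(0,1/2]$ there is $C=C(m,\varepsilon)$ with the following property. For all $d$ and $I$, there are an integer $I'\le CI$ and an algorithm using at most*
$$C\,(d\log^3I+\log^CI)$$
*evaluations and $Cd^3\log^CI$ operations, which returns an orthonormal $d\times m$ matrix $\hat\mu$. For every $\phi$ satisfying A1, with probability at least $1-\varepsilon$,*
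$$\varsigma_\infty(\hat\mu)\le\varsigma(\mathcal S_{I'}(\hat\mu))\le\varsigma^\star_{m,I}+\varepsilon .$$

**Theorem 2.** *For every $m$ and $\varepsilon\in(0,1/2]$ there is $C=C(m,\varepsilon)$ with the following property. If*
$$M\ge C\,(I^m+d\log^3I),$$
*there is an estimator $\mathcal E$ using at most $M$ evaluations and $C(d^3\log^CI+dM)$ operations, learning included, such that for every $\phi$ satisfying A1,*
$$\mathrm E[\mathcal E]=\mathrm E[\phi(Y)],\qquad M\operatorname{Var}[\mathcal E]\le(\varsigma^\star_{m,I})^2+\varepsilon .$$

The following lower bounds hold whatever the computing time. Say that an algorithm *finds directions* if, for every $\phi$ with $|\phi|\le1$, its output satisfies $\varsigma_\infty(\hat\mu)\le\varsigma^\star_{m,I}+1/2$ with probability at least $3/4$.

**Proposition 1.**

1. *If $1\le M\le c\max(d,I^m)$, then for any estimator using $M$ evaluations there is $\phi$ with $|\phi|\le1$ and $\varsigma^\star_{m,I}=0$ whose mean squared error is at least $c/M$.*
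2. *If $d\ge2m$ and $I\ge16$, finding directions requires at least $\frac d2\log_2(I/16)-1$ evaluations.*
3. *Let $d=2$, $m=1$, and let $I$ be large enough. If the evaluation points, possibly random, are all chosen in advance, finding directions requires at least $c\sqrt I$ evaluations.*

**Remark 1.** We have $d\log^3I\le c\,(I+d\log^3d)$, as one sees by separating $I\le d^2$ from $I>d^2$. For small $\varepsilon$, the budget in Theorem 2 is therefore optimal up to a factor $\log^3d$. It is optimal up to a constant when $I$ is bounded or when $I^m\ge d\log^3d$.

**Remark 2.** Part 2 shows that $\inf_\mu\varsigma_\infty(\mu)$ cannot be approached at a cost independent of $\phi$, so a resolution parameter such as $I$ is needed. Part 3 and Theorem 1 show that sequential adaptation is superpolynomially more efficient than any pilot run. A lower bound in the spirit of part 3, for a testing problem, appears in De et al. (2019).

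**Remark 3.** The coefficient of $d\log^3I$ is polynomial in $m/\varepsilon$. The constants of the search in Section 4.2 grow exponentially in a power of $m/\varepsilon$, so we make no claim of practical efficiency for that step. We do not know the best power of $\log I$.

## 4 A scale-free adaptive stratification algorithm

For a symmetric matrix $B$ with $0\preceq B\preceq\mathrm{Id}$, set
$$T_Bu(y)=\mathrm E\big[u\big(By+(\mathrm{Id}-B^2)^{1/2}Z\big)\big].$$
Let $\Phi:\mathbb R^d\to\mathbb R^2$ be a function that can be evaluated, with $|\Phi|\le1$. It will carry the first two powers of the integrand. Fix $\tau\in(0,1/4]$ and put
$$\psi=T_{e^{-\tau}\mathrm{Id}}\Phi .$$
Quadratic expressions in $\psi$ or $\Phi$ are summed over the two components. Each loop below is stopped, with an arbitrary output, if it exceeds the bounds established in Section 6. All costs are thus bounded deterministically.

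### 4.1 Reduction to a bounded dimension

For $A\succ0$, let $L_A=-\operatorname{tr}(A\nabla^2)+Ay\cdot\nabla$ be the Ornstein–Uhlenbeck operator with diffusion matrix $A$. Put $R_s=(s+L_A)^{-1}$ and
$$H(A)=\int_1^\infty A^{1/2}\,\mathrm E\big[\nabla R_s\psi\,(\nabla R_s\psi)^T\big]A^{1/2}\,ds .$$
The usual matrix $\mathrm E[\nabla\psi\nabla\psi^T]$ is dominated by the fastest oscillations of $\psi$, and its trace can be of order $1/\tau$. By contrast, $H(A)$ weighs all small scales equally and has trace at most one. We adapt $A$ until $H(A)$ has no large eigenvalue.

Fix $\theta\in(0,1/2]$ and start from $A=\mathrm{Id}$.

1. Compute a symmetric Monte Carlo estimate $\hat H$ of $H(A)$ from fresh draws, using (6) below. Set $\hat\Delta=\hat H+\theta(A-\mathrm{Id})$.
2. If $|\hat\Delta|>\theta/4$, take a unit eigenvector $v$ for an eigenvalue of largest modulus. Let $\alpha=\pm1/16$ have the sign opposite to that eigenvalue. Replace $A$ by $A^{1/2}(\mathrm{Id}+\alpha vv^T)A^{1/2}$ and return to step 1.
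3. Otherwise, return the span $U$ of eigenvectors for the $k=\min(d,\lceil8/\theta\rceil)$ smallest eigenvalues of $A$.

**Theorem 3.** *Let $\beta\in(0,1/2]$ and $\ell=\log(1/(\tau\theta\beta))$. This procedure uses at most $c\,\theta^{-3}\ell^3(d+\ell)$ evaluations, and at most $cd^2$ operations per evaluation. With probability at least $1-\beta$, every subspace $V$ of $\mathbb R^d$ satisfies*
$$\|\mathsf E_V(\psi-\mathsf E_U\psi)\|\le18\sqrt{\theta\dim V}.$$

The dimension of $U$ depends neither on $d$ nor on $\tau$. With the leading eigenvectors of $\mathrm E[\nabla\psi\nabla\psi^T]$, the usual argument by the Poincaré inequality requires a dimension of order $1/(\theta\tau)$ for the same conclusion.

### 4.2 Search in the reduced space

In this subsection we identify $U$ with $\mathbb R^k$, assume $k>m$, and write $\psi$ for $\mathsf E_U\psi$. One evaluation of $\Phi$ gives an unbiased observation of $\psi$ at any chosen point, with norm at most one.

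A net of all $m$-dimensional subspaces at the required precision would have size a power of $1/\tau$. We shorten it by working with frequencies. Let $\gamma$ be the Gaussian density, $\Psi=\psi\sqrt\gamma$, and $\nu(d\xi)=|\hat\Psi(\xi)|^2d\xi$, where the Fourier transform is unitary. Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$.

Put $\omega(x)=(2-|x|)_+-(1-|x|)_+$. For an invertible $k\times k$ matrix $D$, set
$$\chi_D(\xi)=\prod_{i=1}^k\omega\big((D^{-1}\xi)_i\big).$$
This function takes values in $[0,1]$. It equals one on $D[-1,1]^k$ and vanishes outside the box $\mathsf B_D=D[-2,2]^k$.

Let $a=4\sqrt k$ and $a'=a^{1-k}/2$, and fix a finite $a'/(8\sqrt k)$-net of the unit sphere. The *children* of $D$ are the matrices
$$D\big(a(\mathrm{Id}-uu^T)+a'uu^T\big),\qquad u\text{ in the net}.$$
Their boxes have half the volume of $\mathsf B_D$. Given $\eta\in(0,1/2]$, set
$$r=\frac{\sqrt k}\eta,\quad r'=\frac{4r}{a'},\quad\Lambda=\frac{\tau^{-1/2}+\sqrt k}\eta,\quad n=\Big\lceil\log_2\frac{(4\Lambda)^k}{\eta^2}\Big\rceil,\quad\rho=\frac\eta n .$$

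1. Let $\mathcal D_0=\{\Lambda\,\mathrm{Id}\}$.
2. For $j=0,\dots,n-1$, estimate $\|\chi_D-\chi_{D'}\|_\nu^2$ within $\rho^2/4$ for all pairs of children of elements of $\mathcal D_j$. Let $\mathcal D_{j+1}$ be a maximal set of these children whose pairwise estimates are at least $\rho^2/2$.
3. Let $D$ range over $\bigcup_j\mathcal D_j$. Let $X$ range over a finite $\eta/(8\sqrt k)$-net of the $k\times2k$ matrices of norm at most $r'+1$. For each pair, put in the list $\mathcal V$ the span of the first $m$ left singular vectors of $[D,\mathrm{Id}]-X$.

**Proposition 2.** *There is $C=C(k,\eta)$ such that this procedure uses at most $C\log^C(1/\tau)$ observations and operations. With probability at least $1-\eta$, for every $m$-dimensional $V\subset\mathbb R^k$ there is $V'\in\mathcal V$ with*
$$\|\mathsf E_V\psi-\mathsf E_{V'}\mathsf E_V\psi\|\le4\eta .$$

### 4.3 The complete algorithm

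Let $\phi_b$ be the truncation of $\phi$ to $[-b,b]$, with $b=1/\varepsilon$. Put $f=\phi_b/(2b)$ and $\Phi=(f,f^2)$. Then $\Phi$ takes values in the convex set $\mathcal K=\{x:x_1^2\le x_2\le1/4\}$. Define
$$\mathsf s(x)=(x_2-x_1^2)^{1/2}\quad(x\in\mathcal K),\qquad\mathsf J(V)=\mathrm E\big[\mathsf s(\mathsf E_V\psi)\big].$$
With a small absolute constant $c_0$, take
$$\delta=c_0\varepsilon^{12}/m,\quad\tau=(\delta/mI)^2,\quad\theta=\delta^2/m,\quad\beta=\eta=\delta,\quad I'=\lceil\delta^{-3}\tau^{-1/2}\rceil .$$

1. *Directions.* Compute $U$ and $\mathcal V$. Estimate $\mathsf J$ within $\delta$ on $\mathcal V$, and let $\hat\mu$ be an orthonormal basis of the space $\hat V$ with the smallest estimate.
2. *Allocation.* Draw $n_0=\lceil9\varepsilon^{-14}\rceil$ points in each of the $K=I'^m$ strata of $\mathcal S_{I'}(\hat\mu)$. Let $\hat\sigma_i$ be the empirical standard deviation of $\phi_b$ in stratum $i$, and set $w_i=\hat\sigma_i+\varepsilon$.
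3. *Estimation.* Return the stratified estimator of $\mathrm E[\phi(Y)]$ with $M_i=\lceil(1-\varepsilon)Mw_i/\sum_jw_j\rceil$ fresh draws in stratum $i$.

## 5 Applications

### 5.1 Option pricing

Consider the Black–Scholes model with initial price $s_0$, volatility $\upsilon$, unit maturity and a nonnegative interest rate. The discounted payoff of an Asian call with $d$ monitoring dates, with or without a knock-out barrier, is at most the discounted average price. Its $L^4$ norm is therefore at most $\kappa=s_0e^{3\upsilon^2/2}$, whatever $d$ is.

Theorem 2 applies to $\phi/\kappa$. The best stratification is matched up to a variance $\varepsilon\kappa^2/M$, with a budget linear in the number of dates. The discontinuity at the barrier plays no role.

### 5.2 Dimension reduction without a model

**Corollary 1.** *Let $|\phi|\le1$ and $G\ge3$. With $C(d\log^3G+\log^CG)$ evaluations and $Cd^3\log^CG$ operations, where $C=C(m,\varepsilon)$, one can find an $m$-dimensional space $\hat V$ such that, with probability at least $1-\varepsilon$,*
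$$\|\phi-\mathsf E_{\hat V}\phi\|^2\le\inf_h\|\phi-h\|^2+\varepsilon .$$
*The infimum is over all functions $h$ of $m$ linear forms with $\|\nabla h\|\le G$.*

The output is the subspace, whereas Diakonikolas et al. (2024) also return an approximating function. For recovering the subspace, the polynomial dependence of their number of evaluations on $G$ is thus replaced by a polylogarithmic one.

## 6 Proofs

### 6.1 Proofs of Section 3

The function $\mathsf s$ is concave on $\mathcal K$, and
$$|\mathsf s(x)-\mathsf s(x')|\le(2|x-x'|)^{1/2}.\tag{1}$$
By Jensen's inequality, $\mathsf J(V)$ does not increase when $V$ is enlarged.

**Lemma 1.** *Let $X$ be a random variable with values in $\mathcal K$, and put $N(\mathcal G)=\mathrm E[\mathsf s(\mathrm E[X\mid\mathcal G])]$ for a $\sigma$-field $\mathcal G$. Let $p=\mathrm E[X\mid\mathcal G]$, and let $q$ be $\mathcal G'$-measurable with values in $\mathcal K$. If $\mathrm E|p-q|\le t\le1$, then $N(\mathcal G')\le N(\mathcal G)+ct^{1/6}$.*

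*Proof.* Let $\kappa=t^{1/6}$. For $z\in\mathcal K$, define the affine function
$$h_z(x)=\frac12\Big(\frac{x_2-2z_1x_1+z_1^2}{\mathsf s(z)+\kappa}+\mathsf s(z)+\kappa\Big).$$
The numerator equals $\mathsf s(x)^2+(x_1-z_1)^2$. Hence $h_z\ge\mathsf s$ on $\mathcal K$, and $h_z(z)\le\mathsf s(z)+\kappa$. By (1), $|h_z-h_{z'}|\le c\kappa^{-2}|z-z'|^{1/2}$ on $\mathcal K$. Therefore
$$N(\mathcal G')\le\mathrm E[h_q(X)]\le\mathrm E[h_p(X)]+c\kappa^{-2}t^{1/2}.$$
Finally, $\mathrm E[h_p(X)]=\mathrm E[h_p(p)]\le N(\mathcal G)+\kappa$. ∎

**Proof of Theorem 1.** Put $Y^\tau=e^{-\tau}Y+(1-e^{-2\tau})^{1/2}Z$. Then
$$\mathrm E[\Phi(Y)\mid P_VY^\tau]=\mathsf E_V\psi(Y^\tau).$$
To estimate $\mathsf J(V)$, draw $P_VY^\tau$, average $\Phi$ over $n_1$ conditional draws of $Y$, and apply $\mathsf s$. By (1), the bias is at most $\sqrt2\,n_1^{-1/4}$. By Hoeffding's inequality, $c\delta^{-6}\log(2\#\mathcal V/\delta)$ evaluations per candidate give accuracy $\delta$ on all of $\mathcal V$, with probability at least $1-\delta$.

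The stated costs follow from Theorem 3 and Proposition 2. We work on the event, of probability at least $1-3\delta$, on which their conclusions hold and these estimates are accurate. Fix $\mathcal S\in\mathfrak S_{m,I}$ and an $m$-dimensional space $V$ containing its directions.

*Smoothing.* A stationary Gaussian sinusoid of period $2\pi$ crosses a given level at most twice per period. Hence a given hyperplane separates $Y$ from $Y^\tau$ with probability at most $\arccos(e^{-\tau})/\pi\le\sqrt{2\tau}/\pi$.

Let $p$ and $q$ be the means of $\Phi$ over the strata containing $Y$ and $Y^\tau$. Then $\mathrm E|p-q|\le2mI\sqrt{2\tau}/\pi\le\delta$. Lemma 1 with $X=\Phi(Y)$ gives
$$\mathsf J(V)\le\varsigma(\mathcal S;f)+c\delta^{1/6}.$$

*Reduction.* Let $V_1\subset U$ be an $m$-dimensional space containing $P_UV$. If $h$ is a function of $P_Vy$, then $\mathsf E_Uh$ is a function of $P_{V_1}y$. Thus $\mathsf E_U\mathsf E_V=\mathsf E_{V_1}\mathsf E_V$. Taking adjoints,
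$$\mathsf E_V\mathsf E_U=\mathsf E_V\mathsf E_{V_1}.\tag{2}$$
Jensen's inequality, (1) and Theorem 3 give
$$\mathsf J(V_1)\le\mathrm E[\mathsf s(\mathsf E_V\mathsf E_U\psi)]\le\mathsf J(V)+6\delta^{1/2}.$$

*Search.* By Proposition 2 and Lemma 1 with $X=\psi(Y)$, some $V_2\in\mathcal V$ satisfies $\mathsf J(V_2)\le\mathsf J(V_1)+c\delta^{1/6}$. Moreover, $\mathsf J(\hat V)\le\mathsf J(V_2)+2\delta$.

*Discretization.* Call one of the $I'$ equiprobable intervals *long* if its length exceeds $\delta\sqrt\tau$. At most $4/(\delta^2\sqrt\tau)$ long intervals meet $[-1/\delta,1/\delta]$. The long intervals therefore have total probability at most $4\delta+\delta^2\le5\delta$.

Fix a point in each cell of the grid of $\mathbb R^m$, and let $\bar\xi$ be the point of the cell containing $\hat\mu^TY$. Put
$$p=\mathsf E_{\hat V}\psi(Y^\tau),\qquad q=\mathsf E_{\hat V}\psi\big(e^{-\tau}\hat\mu\bar\xi+(1-e^{-2\tau})^{1/2}Z\big).$$
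Gaussian integration by parts shows that $\psi$ is $\tau^{-1/2}$-Lipschitz, so $\mathrm E|p-q|\le11m\delta$. Apply Lemma 1 with $X=\Phi(Y)$, $\mathcal G=\sigma(P_{\hat V}Y^\tau)$ and $\mathcal G'=\sigma(\bar\xi,Z)$. Since $Z$ is independent of $Y$, we get
$$\varsigma(\mathcal S_{I'}(\hat\mu);f)\le\mathsf J(\hat V)+c(m\delta)^{1/6}.$$

*Conclusion.* The inequality $(|x|-b)_+\le x^2/(4b)$ and A1 give $\|\phi-2bf\|\le\varepsilon/4$. Combining the four steps,
$$\varsigma(\mathcal S_{I'}(\hat\mu);\phi)\le\varsigma(\mathcal S;\phi)+\varepsilon/2+cb(m\delta)^{1/6}.$$
The last term is at most $\varepsilon/2$ when $c_0$ is small. The event used does not depend on $\mathcal S$, so we may take the infimum over $\mathcal S$. ∎

**Proof of Theorem 2.** Take $C$ large enough that the search for directions, the $n_0K$ pilot draws and the rounding of the $M_i$ use at most $\varepsilon M$ evaluations. This is possible because $\log^CI=O(I)$. A draw in a stratum costs $O(dm)$ operations.

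Every $M_i$ is positive, so $\mathcal E$ is unbiased conditionally on steps 1 and 2. With $p_i=1/K$, this gives
$$(1-\varepsilon)M\operatorname{Var}[\mathcal E]\le\mathrm E[W],\qquad W=\Big(\sum_ip_iw_i\Big)\Big(\sum_ip_i\sigma_i^2/w_i\Big).$$
We always have $W\le(b+\varepsilon)/\varepsilon\le2\varepsilon^{-2}$.

Let $\sigma_{b,i}$ be the standard deviation of $\phi_b$ in stratum $i$. Then
$$\mathrm E(\hat\sigma_i-\sigma_{b,i})^2\le\mathrm E|\hat\sigma_i^2-\sigma_{b,i}^2|\le3b^2/\sqrt{n_0}\le\varepsilon^5.$$
Also $\sum_ip_i(\sigma_i-\sigma_{b,i})^2\le\|\phi-\phi_b\|^2\le\varepsilon^2/16$. By Markov's inequality, $\sum_ip_i(\hat\sigma_i-\sigma_i)^2\le4\varepsilon^2$ with probability at least $1-\varepsilon^3$.

On this event, use
$$\sigma_i^2/w_i\le w_i+2|\hat\sigma_i-\sigma_i|+(\hat\sigma_i-\sigma_i)^2/\varepsilon .$$
It gives $W\le(\hat\varsigma+3\varepsilon)(\hat\varsigma+11\varepsilon)$, where $\hat\varsigma=\varsigma(\mathcal S_{I'}(\hat\mu))\le1$. Theorem 1 now yields $\mathrm E[W]\le(\varsigma^\star_{m,I})^2+c\varepsilon$. It remains to rescale $\varepsilon$. ∎

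**Proof of Proposition 1.** *Part 1.* Suppose first that $M\le I^m/2$. Group the cells of an equiprobable grid into $2M$ sets, each of probability at least $1/(4M)$. Let $\phi$ equal an independent random sign on each set. Then $\varsigma^\star_{m,I}=0$. At least $M$ signs remain unobserved, so the average squared error is at least $1/(16M)$.

Suppose now that $M\le d/3000$. Take $\phi(y)=\mathbf 1\{w\cdot y>1\}$, so that $\varsigma^\star_{m,I}=0$. Let $w\sim\mathcal N(0,\vartheta^2\mathrm{Id}/d)$, with $\vartheta=1$ or $\vartheta=1+1/(2\sqrt M)$, and let each evaluation reveal $w\cdot y$.

After orthonormalizing the evaluation points, the output is a randomized function of $M$ independent $\mathcal N(0,\vartheta^2/d)$ variables. The Kullback–Leibler divergence between the two cases is at most $1/4$. Their total variation distance is therefore less than $0.4$.

By Chebyshev's inequality, $\big||w|-\vartheta\big|\le1/(8\sqrt M)$ with probability at least $0.9$. The integral is an increasing function of $|w|$, with derivative bounded below on $[1,3/2]$. So the typical integrals in the two cases are separated by $c/\sqrt M$. Testing the output against the midpoint shows that, in one case, the error exceeds $c/(2\sqrt M)$ with probability at least $0.2$.

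*Part 2.* Let $\phi(y)=\operatorname{sign}\cos(I\,v\cdot y/4)$, with $\operatorname{sign}0=1$ and $v$ uniform on the sphere. Cut $v\cdot y$ at $\pm3$ and at the sign changes in between. This uses at most $I$ intervals and gives $\varsigma^\star_{m,I}<0.01$.

Let $\hat V$ be the span of the output. If $\operatorname{dist}(v,\hat V)\ge8/I$, the Fourier series of the square wave gives
$$|\mathsf E_{\hat V}\phi|\le\frac4\pi\sum_{j\text{ odd}}\frac{e^{-2j^2}}j<0.2 .$$
In that case $\varsigma_\infty(\hat\mu)>0.9$ and the algorithm fails.

The product of the unit balls of $\hat V$ and $\hat V^\perp$ lies in the ball of radius $\sqrt2$. Comparing volumes, for a fixed $\hat V$,
$$\mathrm P\big(\operatorname{dist}(v,\hat V)<8/I\big)\le2^{d/2}(8/I)^{d-m}\le(16/I)^{d/2}.$$
For each value of the internal randomness, $N$ evaluations lead to at most $2^N$ outputs. Hence $2^N(16/I)^{d/2}\ge3/4$.

*Part 3.* Let $\lambda=I/200$. Let $\zeta$ be the stationary $\pm1$-valued process that changes sign at Poisson points of rate $\lambda/2$, so that $\mathrm E[\zeta(s)\zeta(t)]=e^{-\lambda|s-t|}$. Take $\phi(y)=\zeta(v_\vartheta\cdot y)$ with $v_\vartheta=(\cos\vartheta,\sin\vartheta)$. Cutting as in part 2 gives $\varsigma^\star_{1,I}<0.01$ with probability at least $0.98$.

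Let $g$ be the conditional expectation of $\phi$ along a line at angle $\alpha\in(0,\pi/2]$ from $\mathbb Rv_\vartheta$. The quantity $\|g\|^2$ is non-increasing in $\alpha$. Its mean over $\zeta$ is
$$\mathrm E\,e^{-\lambda\sqrt2\sin\alpha\,|Z_1|}\le\frac1{\sqrt\pi\,\lambda\sin\alpha}.$$
Let $\sin\alpha_0=200/\lambda$. With probability at least $0.98$, all lines with $\alpha\ge\alpha_0$ satisfy $\varsigma_\infty\ge1-\|g\|^2\ge3/4$. So the output must lie within angle $\alpha_0$ of $\mathbb Rv_\vartheta$ with probability at least $0.7$.

The laws of the data at $\vartheta$ and at $\vartheta+3\alpha_0$ are then at total variation distance at least $0.4$. The curve formed by these laws for $\vartheta\in[0,\pi]$ thus has length at least $cI$.

Now condition on the points $y_1,\dots,y_N$. Ordered by their projections, the observed signs form a Markov chain. The flip probability between neighbours $i,j$ is $\frac12(1-e^{-\lambda|v_\vartheta\cdot(y_i-y_j)|})$, which has total variation at most one on $[0,\pi]$. The law is continuous in $\vartheta$, and the order changes finitely often. So the length of the curve is at most $N(N-1)/2$, and this bound survives averaging over the points. Hence $N\ge c\sqrt I$. ∎

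### 6.2 Proofs of Section 4

We use standard properties of $L_A$ (Janson 1997, Chapter 4). It is linear in $A$ and preserves each Hermite chaos. It satisfies
$$\langle u,L_Au'\rangle=\mathrm E[\nabla u\cdot A\nabla u'],\qquad e^{-tL_A}=T_{e^{-tA}},\qquad\nabla L_A=(L_A+A)\nabla .$$
If $A$ is diagonal with entries $a_i$, the product of Hermite polynomials of degrees $n_i$ is an eigenfunction with eigenvalue $\sum_in_ia_i$. In particular, for every $u$,
$$\int_1^\infty\|A^{1/2}\nabla R_su\|^2ds=\langle u,L_A(1+L_A)^{-1}u\rangle\le\|u\|^2.\tag{3}$$
Thus $\operatorname{tr}H(A)\le1$.

**Lemma 2.** *Suppose that $A\preceq2\,\mathrm{Id}$ and $H(A)\preceq2\theta\,\mathrm{Id}$. Let $U$ be an $A$-invariant subspace such that $A\succeq\frac12\mathrm{Id}$ on $U^\perp$. Then $\|\mathsf E_V(\psi-\mathsf E_U\psi)\|\le18\sqrt{\theta\dim V}$ for every subspace $V$.*

*Proof.* Write $L=L_A$. We first show that, if $h$ is a function of $P_Wy$ for some subspace $W$, then
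$$|\langle\psi,L(1+L)^{-1}h\rangle|\le3\sqrt{2\theta\dim W}\,\|h\|.\tag{4}$$
By density we may take $h$ polynomial. The inner product in (4) equals
$$\int_1^\infty\mathrm E\big[A^{1/2}\nabla R_s\psi\cdot A^{1/2}\nabla R_sh\big]ds .$$
On vector fields, $L$ acts on each coordinate and commutes with $A$. Therefore
$$A^{1/2}\nabla R_sh=A^{1/2}(s+L+A)^{-1}\nabla h=\sum_{j\ge0}X_{j,s},$$
where
$$X_{j,s}=A^{1/2}(2-A)^j(s+2+L)^{-j-1}\nabla h .$$

Since $\nabla h$ takes values in $W$, the field $X_{j,s}$ takes values in $W_j=A^{1/2}(2-A)^jW$. This space does not depend on $s$, and its dimension is at most $\dim W$. Thus
$$\int_1^\infty\|P_{W_j}A^{1/2}\nabla R_s\psi\|^2ds=\operatorname{tr}(P_{W_j}H(A))\le2\theta\dim W .$$
The inequalities $0\preceq A\preceq2$ and $s\ge1$ give $\|X_{j,s}\|\le(2/3)^j\|A^{1/2}\nabla R_sh\|$. Now (4) follows from the Cauchy–Schwarz inequality, (3), and summation over $j$.

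Next, let $h$ be a function of $P_Vy$, and put $h'=h-\mathsf E_Uh$. Its Hermite expansion in an eigenbasis of $A$ adapted to $U$ involves only eigenvalues of $L$ that are at least $1/2$. Hence $\|e^{-tL}h'\|\le e^{-t/2}\|h\|$, and
$$h'=L(1+L)^{-1}\Big(h'+\int_0^\infty e^{-tL}h'\,dt\Big).$$
The function $e^{-tL}h'$ depends only on the projection onto $e^{-tA}(V+P_UV)$, a space of dimension at most $2\dim V$. Applying (4) for each $t$ gives
$$|\langle\psi,h'\rangle|\le3\cdot2\sqrt{\theta\dim V}\,(1+2)\,\|h\| .$$
Since $\langle\psi,h'\rangle=\langle\psi-\mathsf E_U\psi,h\rangle$, the lemma follows. ∎

**Proof of Theorem 3.** Suppose for now that every estimate satisfies $|\hat H-H(A)|\le\theta/8$.

*Descent.* Consider the nonnegative potential
$$\mathcal F(A)=\langle\psi,\log(1+L_A)\psi\rangle+\theta(\operatorname{tr}A-\log\det A-d).$$
We have $\log(1+j)\le\log(1+1/\tau)+j\tau$, and smoothing multiplies the $j$-th chaos by $e^{-j\tau}$. Hence
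$$\mathcal F(\mathrm{Id})\le\ell_0:=1+\log(1+1/\tau).$$

For positive definite matrices, $X'^{-1}\succeq X^{-1}-X^{-1}(X'-X)X^{-1}$. Apply this on each chaos, with $X=s+L_A$ and $X'=s+L_{A'}$, and integrate over $s\ge1$. This gives
$$\log(1+L_{A'})-\log(1+L_A)\preceq\int_1^\infty R_s(L_{A'}-L_A)R_s\,ds .$$
Take $A'=A^{1/2}(\mathrm{Id}+\alpha vv^T)A^{1/2}$. Using $\log(1+\alpha)\ge\alpha-\alpha^2$, we obtain
$$\mathcal F(A')-\mathcal F(A)\le\alpha\,v^T\Delta v+\theta\alpha^2,\qquad\Delta=H(A)+\theta(A-\mathrm{Id}).\tag{5}$$

At each update, $\alpha\,v^T\Delta v\le-\theta/128$. So $\mathcal F$ decreases by at least $\theta/256$, and there are at most $256\ell_0/\theta$ updates. The bound $\mathcal F(A)\le\ell_0$ also shows that $|A|\le\bar a:=2+2\ell_0/\theta$ throughout.

*Output.* At termination, $|\Delta|\le3\theta/8$. This gives $A\preceq2\,\mathrm{Id}$ and $H(A)\preceq2\theta\,\mathrm{Id}$. A unit eigenvector $v$ of $A$ with eigenvalue below $1/2$ satisfies $v^TH(A)v\ge\theta/8$. Since $\operatorname{tr}H(A)\le1$, there are at most $8/\theta$ such eigenvalues. Lemma 2 therefore applies to the output $U$.

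*Estimation.* Put
$$B_t=e^{-\tau\mathrm{Id}-tA},\qquad Q_t=A^{1/2}B_t(\mathrm{Id}-B_t^2)^{-1/2},\qquad Y_t=B_tY+(\mathrm{Id}-B_t^2)^{1/2}Z .$$
Define $Y'_t$ like $Y_t$, with $Z'$ in place of $Z$. We have $R_s\psi=\int_0^\infty e^{-st}T_{B_t}\Phi\,dt$. Gaussian integration by parts then gives
$$H(A)=\iint_{t,t'>0}\frac{e^{-t-t'}}{t+t'}\,\mathrm E\Big[\big(\Phi(Y_t)\cdot\Phi(Y'_{t'})\big)\,Q_tZ\,(Q_{t'}Z')^T\Big]dt\,dt'.\tag{6}$$

With $t_0=\tau/\bar a$,
$$|Q_t|^2\le\max_{0<x\le\bar a}\frac x{e^{2(\tau+tx)}-1}\le\frac1{t+t_0}.$$
Estimate (6) by importance sampling, drawing $(t,t')$ from the density proportional to
$$\frac{e^{-t-t'}}{(t+t')\sqrt{(t+t_0)(t'+t_0)}}.$$
Integrating first along the lines $t+t'=u$ shows that the total mass of this function is at most
$$\int_0^\infty e^{-u}\min(\pi/u,1/t_0)\,du\le c\ell .$$

Let $X$ be one sample of the resulting matrix, and let $x,x'$ be unit vectors. Given $(t,t')$, the variable $|x^TXx'|$ is bounded by $c\ell$ times the modulus of a product of two independent centred Gaussian variables of variance at most one. It is thus subexponential with parameter $c\ell$.

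We apply Bernstein's inequality and a union bound over two $1/4$-nets of the sphere, each of size at most $9^d$ (Vershynin 2018, Theorem 2.8.1 and Section 4.4). The symmetrized mean of $c\ell^2\theta^{-2}(d+\ell)$ samples is then within $\theta/8$ of $H(A)$, except with probability $\beta/(1+256\ell_0/\theta)$. Each sample costs two evaluations and $O(d^2)$ operations. A union bound over the iterations completes the proof. ∎

**Proof of Proposition 2.** Here $C$ depends only on $k$ and $\eta$. The measure $\nu$ has mass at most one. Its density is at most
$$(2\pi)^{-k}\Big(\int\sqrt\gamma\Big)^2=(2/\pi)^{k/2}\le1 .$$
Since $\|\nabla\psi\|\le\tau^{-1/2}$ and $\nabla\Psi=\sqrt\gamma\,(\nabla\psi-y\psi/2)$, we also have $\int|\xi|^2d\nu\le(\tau^{-1/2}+\sqrt k)^2$. Hence
$$\|1-\chi_{\Lambda\mathrm{Id}}\|_\nu\le\eta .\tag{7}$$

*Cost.* The characteristic function of $\nu$ is
$$\int e^{i\xi\cdot z}\nu(d\xi)=e^{-|z|^2/8}\,\mathrm E\big[\psi(Y+z/2)\cdot\psi(Y-z/2)\big].$$
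Two observations of $\psi$ give an unbiased estimate of it, bounded by one. The function $(1-|x|)_+$ is the characteristic function of the Fejér law. So $\chi_D$ is the Fourier transform of an explicit signed measure of total variation at most $3^k$. Consequently, $\int\chi_D\chi_{D'}d\nu$ has an unbiased estimate bounded by $9^k$, whatever $D$ and $D'$ are.

When the estimates of step 2 are accurate, the functions $\chi_D$, $D\in\mathcal D_{j+1}$, are $\rho/2$-separated in $L^2(\nu)$. Every child is then within $\rho$ of one of them.

The function $\omega$ is a difference of two monotone functions with values in $[0,1]$. A fixed monotone function composed with all linear forms of $\mathbb R^k$ gives a VC-subgraph class. Such a class has $L^2$ covering numbers at most $(C/\rho)^C$ at scale $\rho$, uniformly over probability measures (van der Vaart and Wellner 1996, Lemmas 2.6.15 and 2.6.18, Theorem 2.6.7). This type of bound is preserved by differences and by products of $k$ factors bounded by one. Hence $\#\mathcal D_j\le(C/\rho)^C$.

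Finally, $n\le C\log(1/\tau)$. By Hoeffding's inequality, $C\log^C(1/\tau)$ observations make all the estimates accurate with probability at least $1-\eta$. We work on this event.

*Localization in frequency.* Fix $V$ and let $\mathcal T=\{\xi:|P_{V^\perp}\xi|\le r\}$. For every $u$ in the Gaussian $L^2$ space,
$$\|\mathsf E_Vu\|\le\big\|\mathbf 1_{\mathcal T}\,\widehat{u\sqrt\gamma}\big\|_{L^2(d\xi)}+\eta\|u\|.\tag{8}$$
Indeed, after multiplication by $\sqrt\gamma$, the operator $\mathsf E_V$ projects, in the $V^\perp$ variables, onto the square root $g$ of the Gaussian density. The function $|\hat g|^2$ is the density of $\mathcal N(0,\mathrm{Id}/4)$. Its mass outside the ball of radius $r$ is at most $k/(4r^2)\le\eta^2$. Splitting $\hat g$ along this ball and using Plancherel's identity gives (8).

*Following the list.* We construct $D\in\mathcal D_j$, for $j=0,1,\dots$, such that
$$\|\mathbf 1_{\mathcal T}(1-\chi_D)\|_\nu\le\eta+j\rho\le2\eta .\tag{9}$$
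We stop as soon as $|P_{V^\perp}D|\le r'$ or $j=n$. The case $j=0$ follows from (7).

Suppose that $j<n$ and $|P_{V^\perp}D|>r'$. There is a unit vector $w\in V^\perp$ with $|D^Tw|>r'$. Let $u$ be a point of the net closest to $D^Tw/|D^Tw|$. If $\xi=Dx$ belongs to $\mathcal T\cap\mathsf B_D$, then $|x|\le2\sqrt k$ and
$$|u\cdot x|\le r/r'+a'/4=a'/2 .$$
The corresponding child $D^+$ therefore satisfies
$$|(D^+)^{-1}\xi|\le|x|/a+|u\cdot x|/a'\le1 .$$
So $\chi_{D^+}=1$ on $\mathcal T\cap\mathsf B_D$, and $\mathbf 1_{\mathcal T}(1-\chi_{D^+})\le\mathbf 1_{\mathcal T}(1-\chi_D)$ everywhere. Replacing $D^+$ by an element of $\mathcal D_{j+1}$ within distance $\rho$ gives (9) at level $j+1$. The two boxes may have very different shapes; only their distance in $L^2(\nu)$ is used.

If we reach $j=n$, the box $\mathsf B_D$ has volume at most $\eta^2$. Then (9) and the bound on the density of $\nu$ give $\|\mathbf 1_{\mathcal T}\|_\nu\le3\eta$. By (8), $\|\mathsf E_V\psi\|\le4\eta$, and any $V'\in\mathcal V$ is suitable.

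*Extracting a subspace.* Otherwise we have $D$ satisfying (9) and $|P_{V^\perp}D|\le r'$. Put $F=[D,\mathrm{Id}]$, and choose $X$ in the net within $\eta/(8\sqrt k)$ of $P_{V^\perp}F$. Then $F-X$ is within the same distance of $P_VF$, which has rank at most $m$. The associated $V'\in\mathcal V$ thus satisfies
$$|P_{V'^\perp}P_VF|\le\eta':=\eta/(4\sqrt k).\tag{10}$$

Let $\tilde\chi=(1-\operatorname{dist}(\cdot,\mathsf B_D))_+$, so that $\chi_D\le\tilde\chi\le1$. Define $\Psi_1$ by $\hat\Psi_1=\tilde\chi\hat\Psi$, and put $\psi_1=\Psi_1/\sqrt\gamma$. By (8) and (9),
$$\|\mathsf E_V(\psi-\psi_1)\|\le3\eta .$$

On the support of $\tilde\chi$, (10) gives $|P_{V'^\perp}P_V\xi|\le(2\sqrt k+1)\eta'$. It also gives $|P_{V'^\perp}P_V|\le\eta'$. Since $\tilde\chi$ is 1-Lipschitz,
$$\|y\Psi_1\|_{L^2(dy)}=\|\nabla(\tilde\chi\hat\Psi)\|_{L^2(d\xi)}\le1+\sqrt k .$$
Now $\sqrt\gamma\,\nabla\psi_1=\nabla\Psi_1+y\Psi_1/2$ and $\nabla\mathsf E_V\psi_1=\mathsf E_V[P_V\nabla\psi_1]$. The Gaussian Poincaré inequality in the directions of $V'^\perp$ yields
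$$\|(1-\mathsf E_{V'})\mathsf E_V\psi_1\|\le\|P_{V'^\perp}P_V\nabla\psi_1\|\le\Big(2\sqrt k+1+\frac{1+\sqrt k}2\Big)\eta'\le\eta .$$
Adding the bound on $\mathsf E_V(\psi-\psi_1)$ gives $\|(1-\mathsf E_{V'})\mathsf E_V\psi\|\le4\eta$. ∎

### 6.3 Proof of Corollary 1

Take $\Phi=(\phi,0)$, and identify $\psi$ with its first component. Let $\delta=\varepsilon/48$, $\tau=(\delta/G)^2$, $\theta=\delta^2/m$ and $\beta=\eta=\delta$. Compute $U$ and $\mathcal V$.

Estimate $\|\mathsf E_{V'}\psi\|^2$ within $\delta$ for all $V'\in\mathcal V$, using products of two conditionally independent observations. Let $\hat V$ have the largest estimate. All the steps succeed with probability at least $1-3\delta$.

Let $h$ be a function of $P_Vy$, with $\dim V=m$ and $\|\nabla h\|\le G$. Its Hermite expansion gives $\|h-T_{e^{-\tau}\mathrm{Id}}h\|\le\sqrt\tau\,G=\delta$. Hence
$$\|\phi-h\|^2\ge\|\phi\|^2-2\langle\psi,h\rangle+\|h\|^2-2\delta\ge\|\phi\|^2-\|\mathsf E_V\psi\|^2-2\delta .$$
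With $V_1$ as in (2), Theorem 3 gives $\|\mathsf E_{V_1}\psi\|^2\ge\|\mathsf E_V\psi\|^2-36\delta$.

Put $p=\mathsf E_{V_1}\psi$, and let $V_2\in\mathcal V$ be given by Proposition 2. Then
$$\|\mathsf E_{V_2}\psi\|^2\ge2\langle\psi,\mathsf E_{V_2}p\rangle-\|p\|^2\ge\|p\|^2-8\delta .$$
Finally, $\|\mathsf E_{\hat V}\phi\|^2\ge\|\mathsf E_{\hat V}\psi\|^2\ge\|\mathsf E_{V_2}\psi\|^2-2\delta$. The losses add up to $48\delta=\varepsilon$. ∎
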